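\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Int}{\mathop{\mathrm{int}}}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}
\begin{center}
{\Large\bf VOLUME AND THE BROKEN PHASE\\[2mm] OF 2+1 TOPOLOGICAL GRAVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}
\begin{abstract}
We give an exact criterion for a background field of Chern-Simons gravity on a
closed three-manifold to describe a space-time. If its holonomy is dense, the
background is gauge equivalent to an oriented metric of constant curvature,
simply branched along a link, if and only if its total volume is positive.
This holds for every cosmological constant and in both signatures. One case is
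the three-dimensional analogue of a conjecture of Goldman.
\end{abstract}

\section{Introduction}

Gravity in 2+1 dimensions can be written as a Chern-Simons theory, whose
solutions are flat connections [1]. The gauge theory has more solutions than
general relativity, because its dreibein $e$ need not be invertible. Witten
interpreted this in terms of an unbroken phase near $e=0$ and a broken phase
in which there is a space-time [2]. Toon [3] looked for these phases with the
background field method. For cosmological constant $\lambda=0$, he found that
the background dreibein must vanish when the kinetic operator has no zero
modes, and may be non-zero otherwise. He identified the second case with the
broken phase. He reached the same conclusion at one loop for small $\lambda$,
assuming that flat spin connections dominate.

A non-zero dreibein is not yet a geometry, and the set on which $\det e=0$ is
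not gauge invariant [4,5]. Which backgrounds, then, can be gauge transformed
into a space-time? On a closed manifold, very few have a gauge with $e$
invertible everywhere. The metric is then complete, even in Lorentzian
signature [6], so the holonomy is discrete. We therefore allow a mild
degeneracy, namely two-fold branching along finitely many closed curves. The
fields remain smooth and solve the first order equations without sources.

When the holonomy is the group of a closed space form, this is a question
about branched coverings. Edmonds [7] showed that a map of closed oriented
three-manifolds which is onto on $\pi_1$ and has degree at least three is
homotopic to a branched covering. For non-discrete holonomy, the results we
know of concern surfaces. Haupt's theorem settles the case of translations
[8]. Goldman conjectured that every dense representation of a surface group in
$PSL(2,\R)$ with positive volume comes from a branched hyperbolic metric [9].
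Deroin and Tholozan recently proved this for next-to-maximal volume [10], and
Lin proved it for almost every representation [11]. We prove the corresponding
statement in three dimensions, for every dense representation and all six
geometries.

\claim{Theorem}{Let $(e,\omega)$ be a smooth solution of Chern-Simons gravity
on a closed, connected, oriented three-manifold $M$, with any $\lambda$ and in
either signature. Suppose its holonomy is dense in the gauge group. Then there
is a gauge in which $\det e>0$ outside a link, with simple branching along the
link, if and only if
\begin{equation}
V=\frac16\int_M\epsilon_{abc}\,e^a\wedge e^b\wedge e^c>0 .
\end{equation}}

\noindent Neither the link nor the hypothesis on the holonomy can be dropped.

Section 2 reviews the gauge theory, defines the terms of the theorem and shows
why zero modes do not suffice. In section 3 we construct the gauge
transformation and draw some consequences. A conclusion follows.

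\section{Gravity in 2+1 dimensions}

The gauge field is $A=e^aP_a+\omega^aJ_a$, with action
\begin{equation}
I=\int_M\Big(e_a\wedge F^a(\omega)
+\frac{\lambda}{6}\epsilon_{abc}\,e^a\wedge e^b\wedge e^c\Big).
\end{equation}
A {\it background} is a smooth solution of the field equations
\begin{equation}\label{eom}
F^a(\omega)+\frac{\lambda}{2}\epsilon^a{}_{bc}\,e^b\wedge e^c=0,
\qquad d_\omega e^a=0,
\end{equation}
which say that $A$ is flat. Let $X$ be the simply connected model space, with
base point $o$. In Lorentzian signature it is Minkowski space, de Sitter space
or the universal cover of anti-de Sitter space. In Euclidean signature it is
$\R^3$, $S^3$ or $H^3$. We take the gauge group $G$ to be the universal cover
of the connected isometry group of $X$. Its Lie algebra is perfect,
$\mathfrak g=[\mathfrak g,\mathfrak g]$. Taking commutators shows that a
subgroup is dense in $G$ as soon as its image in a quotient by a central
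subgroup is dense. All gauge transformations will be connected to the
identity.

Put $\Gamma=\pi_1M$. On the universal cover $\tilde M$ we have
$A=\hat g^{-1}d\hat g$ with $\hat g(\gamma p)=\rho(\gamma)\hat g(p)$, where
$\rho:\Gamma\to G$ is the holonomy. Every $\rho$ occurs, since $G$-bundles on
$M$ are trivial. We write $\gamma x$ for $\rho(\gamma)x$. The developing map
$f=\hat g\,o:\tilde M\to X$ is equivariant, and
\begin{equation}
e=\hat g^{-1}df,\qquad V=\int_Mf^*\vol .
\end{equation}
Gauge transformations change $f$ by equivariant homotopies, so $V$ is gauge
invariant by Stokes' theorem. Conversely, if $f_t$ is an equivariant homotopy
of $f$, then $\hat g^{-1}f_t:M\to X$ lifts through the fibration $G\to X$ to a
path of gauge transformations. Choosing a gauge thus amounts to deforming $f$.

Call $f$ {\it regular} at a point if it is an orientation preserving local
diffeomorphism there, that is, if $\det e>0$. We say that a background is in
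the {\it broken phase} if, in some gauge, $f$ is regular outside a link in $M$
and has the form
\begin{equation}\label{model}
(z,t)\mapsto(z^2,t),\qquad (z,t)\in\C\times\R,
\end{equation}
in smooth oriented coordinates near each point of the link. This is the simple
branching of the theorem. In Euclidean signature the link has cone angle
$4\pi$. In Lorentzian signature we impose no causality condition. Clearly the
broken phase requires $V>0$. Backgrounds with $V<0$ are treated by reversing
the orientation of $M$.

This necessary condition already separates the broken phase from the zero
modes, by the familiar rigidity of Chern-Simons invariants. Take first
$\lambda=0$. For a fixed flat $\omega$, the zero modes of $e$ form the
cohomology group $H^1_\omega$ of $d_\omega$, and $V$ is a cubic form on it.
Suppose $e$ is tangent to a smooth curve
$\omega+\tau e+\frac12\tau^2b+\cdots$ of flat connections. Flatness at second
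order gives $d_\omega b^a+\epsilon^a{}_{bc}e^b\wedge e^c=0$, and so
\begin{equation}\label{obstr}
6V=-\int_Me_a\wedge d_\omega b^a=0 .
\end{equation}
In every gauge, $\det e$ then changes sign or vanishes identically. Only
obstructed zero modes can be in the broken phase. For example, a connected sum
of copies of $S^1\times S^2$ has many zero modes and no broken phase.

For $\lambda\neq0$, equation (\ref{eom}) gives $I=-2\lambda V$. The action is
constant along smooth paths of solutions, so any background joined by such a
path to one with $e=0$ has $V=0$.

Finally, $V>0$ is not sufficient for arbitrary holonomy. Pull back the flat
metric of $T^3$ by the collapsing map $T^3\#N\to T^3$, with $N\neq S^3$. A
gauge of the required kind would give a branched covering of degree one, which
is a homeomorphism.

\section{The background fields}

Assume that $\rho(\Gamma)$ is dense and $V>0$. We will deform $f$ so that a
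connected fundamental domain is mapped into a very small cube. Counted with
signs, it then covers the cube many times on average. By recutting the domain
we make it cover every part of the cube at least three times. The regions with
$\det e\le0$ can then be traded for branch curves.

We use three published results. A branched covering of degree $d$ is
{\it simple} if every point has at least $d-1$ preimages.
\begin{itemize}
\item[(W)] A map from a closed connected three-manifold to a compact connected
polyhedron which is onto on $\pi_1$ is homotopic to a surjection with
connected fibres (Walsh [12]).
\item[(BE)] Let $N$ be a compact, connected, oriented three-manifold with
connected boundary. Any simple branched covering $\partial N\to S^2$ of degree
at least three extends to a simple branched covering of the three-ball
(Berstein and Edmonds [13, section 6]).
\item[(H)] Suppose $f^*TX\cong TM$ as oriented bundles on $M$. After a
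$C^0$-small change of $f$ and a $C^0$-small isotopy of a given triangulation,
$f$ is regular near the two-skeleton. The same holds near an embedded arc,
with no change near its ends if $f$ is regular there. These are cases of
holonomic approximation [14, Theorem 3.1.1].
\end{itemize}
The hypothesis of (H) holds because both bundles are trivial.

Each $X$ is a domain in the sphere of rays of $\R^4$, or the universal cover
of one, and $G$ acts projectively. Fix an affine chart about $o$ and a small
open cube $B$ in it, centred at $o$, with
\begin{equation}\label{small}
\vol\,B<V/8 .
\end{equation}
Any non-empty finite intersection of translates of $B$ is convex, hence
contractible. The {\it partial products} of a word $s_n\cdots s_1$ are the
elements $s_k\cdots s_1$.

\subsection*{A connected domain with small image}

We first show that finitely many isometries suffice to move all distant points
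inwards.

\claim{Lemma 1}{There are a proper continuous function $h:X\to[0,\infty)$
whose sets $\{h<R\}$ are connected and simply connected, a finite cover
$X=\bigcup\Sigma_j$, non-empty open sets $G_j\subset G$ and constants
$\delta,h_0>0$ such that:

(i) each point of $\Sigma_j$ is joined to $\{h\le h_0\}$ by a path in
$\Sigma_j$ along which $h$ does not increase;

(ii) $h(gx)\le\max(h(x)-\delta,\,h_0)$ for $x\in\Sigma_j$ and $g\in G_j$.}

\pf For $S^3$ take $h=0$. In the next three cases $X$ is a union of a compact
family of rays along which $h$ increases. It is enough to find, for each ray,
an open set of $g$ which lower $h$ by a fixed amount far out on all nearby
rays. Compactness then gives finitely many sectors $\Sigma_j$. With $G_j$
relatively compact, the bounded parts are absorbed in $h_0$.

For $\R^3$ and $H^3$, let $h$ be the distance from $o$. Take $g$ close to an
isometry which moves the point at distance one along the ray to $o$.

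For de Sitter space, write $x=(\tau,\sqrt{1+\tau^2}\,n)$ with $n\in S^2$, and
let $h=|\tau|$. Along a ray, $x/|\tau|$ tends to a null vector. Take $g$ close
to a boost which halves this vector.

For Minkowski space, let $h(x)=\max(|\langle x,x\rangle|^{1/2},\|x\|/2)$,
where $\|x\|$ is the Euclidean norm. The sets $\{h<R\}$ are star-shaped. If
$h(u)=1$, there is $\Lambda\in SO_0(2,1)$ with $\|\Lambda u\|<2$. If
$|\langle u,u\rangle|=1$, choose $b$ with
$\langle u,u\rangle\langle\Lambda u,b\rangle<0$, and otherwise put $b=0$. Let
$g$ be close to $x\mapsto\Lambda x+b$, and let $x=ru'$ with $h(u')=1$ and $u'$
close to $u$. For some $c>0$ and all large $r$, we have $\|gx\|/2\le(1-c)r$
and $|\langle gx,gx\rangle|\le r^2-cr$, as required.

Anti-de Sitter space is $|z_1|^2-|z_2|^2=1$ in $\C^2$. On its cover let
$r=\log|z_1|$, let $\theta\in\R$ be the argument of $z_1$, and put
$h=\max(r,|\theta|)$. The sets $\{h<R\}$ are solid cylinders. Use boosts which
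contract the null vectors $(e^{i\alpha_1},e^{i\alpha_2})$. This covers the
torus of arguments by finitely many open sets, each with a relatively compact
open set of $g$ satisfying $r(gx)\le\max(r(x)-1,\mbox{const})$ whenever
$r(x)\le1$ or the arguments of $x$ lie in the given set. Split each such
region of $X$ into the halves $\theta\ge0$ and $\theta\le0$. These are the
$\Sigma_j$. The difference $\theta(gx)-\theta(x)$ is uniformly bounded, since
$d\theta=\mbox{Im}(dz_1/z_1)$ is bounded on each linear Killing field. The
shifts $\theta\to\theta+2\pi k$ belong to $G$. Composing with one, we make the
difference at most $-1$ on the first half and at least $1$ on the second. This
gives (ii). For (i), scale $z_2$ to zero and then $\theta$ to zero.\qed

\claim{Lemma 2}{Let $S_0\subset\Gamma$ be finite, with $B\cap sB\ne\emptyset$
for $s\in S_0$. After an equivariant homotopy of $f$, there is a connected,
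relatively compact open set $U\subset\tilde M$ with
\begin{equation}
\Gamma U=\tilde M,\qquad f(\bar U)\subset B,\qquad
U\cap sU\neq\emptyset\quad(s\in S_0).
\end{equation}}

\pf We find a finite presentation of $\Gamma$ by elements which move $B$ to
meet itself, and then apply (W). Without the finiteness, such presentations
are due to Macbeath [15].

The translates of $B$ cover $X$. Triangulate $M$ so finely that $f$ maps the
closed star of each vertex $v$ of $\tilde M$ into some $\gamma_vB$, and
arrange that $\gamma_{\gamma v}=\gamma\gamma_v$. Choose a finite symmetric
generating set $S$ of $\Gamma$ which contains
\begin{itemize}
\item $S_0$, and $\gamma_v^{-1}\gamma_{v'}$ for all adjacent $v,v'$;
\item an element $s_j$ with $\rho(s_j)\in G_j$, for each $j$;
\item for each point of $\{h\le h_0\}$, an element carrying it into $B$.
\end{itemize}
Fix finitely many defining relators, written as words in $S$ and including all
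$s^{-1}s$. Only now choose $C=\{h<R_0\}$ so large that it contains $B$,
$\{h\le h_0\}$ and the images of $o$ under all partial products of the
relators. Then choose $\Omega=\{h<R\}$ containing $C$ and every $sC$,
$s\in S$.

Let $\Omega_s$ be the component of $\Omega\cap s^{-1}\Omega$ containing $C$.
A {\it step} is a move $x\to sx$ with $s\in S$ and $x\in\Omega_s$. Steps are
reversible, because $so\in C$ implies $s\Omega_s=\Omega_{s^{-1}}$. If
$x\in\Omega\cap\Sigma_j$, the path of Lemma 1(i) lies in
$\Omega\cap s_j^{-1}\Omega$, so $x\to s_jx$ is a step. By (ii) there is an
$\ell$ such that every point of $\Omega$ reaches $B$ in at most $\ell$ steps.
We take $\ell$ larger than the lengths of the relators.

Let $T\subset\Gamma$ be the finite set of products of chains of at most
$2\ell+1$ steps which begin and end in $B$. It contains $1$ and every $s\in S$
with $B\cap sB\ne\emptyset$. Let $Q$ be the group with generators $[t]$,
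$t\in T$, and relations
\begin{equation}\label{rel}
[tt']=[t][t']\quad\mbox{whenever }t,t',tt'\in T
\mbox{ and }B\cap tB\cap tt'B\ne\emptyset .
\end{equation}
We claim that the homomorphism $\pi:Q\to\Gamma$, $[t]\mapsto t$, is injective.

Let $O_\gamma$ be the open set of points of $\Omega$ which reach $B$ by at
most $\ell$ steps with product $\gamma$. These sets cover $\Omega$, and
$O_1=B$. By (\ref{rel}), the elements $[\gamma\gamma'^{-1}]$ form a \v Cech
cocycle for this cover. Since $\Omega$ is simply connected, there are locally
constant functions $u_\gamma:O_\gamma\to Q$ with
$u_\gamma=[\gamma\gamma'^{-1}]u_{\gamma'}$ on overlaps and $u_1=1$. For
$x\in\Omega_s$, choose $\gamma,\gamma'$ with $x\in O_{\gamma'}$ and
$sx\in O_\gamma$, and put
\begin{equation}\label{qs}
q_s=u_\gamma(sx)^{-1}\,[\gamma s\gamma'^{-1}]\,u_{\gamma'}(x).
\end{equation}
By (\ref{rel}) this is independent of $\gamma$ and $\gamma'$. It is locally
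constant in $x$, and so constant on the connected set $\Omega_s$.

Consider a chain $x_0\to\cdots\to x_n$ from $B$ to $B$ with
$1\le n\le2\ell+1$, partial products $p_k=s_k\cdots s_1$ and product $t$. Let
$m=\min(\ell,n-1)$. In (\ref{qs}) we may use, at the point $x_k$, the element
$\gamma=p_k^{-1}$ if $k\le m$ and $\gamma=tp_k^{-1}$ if $k>m$. All the
brackets are then $[1]=1$, except one which is $[t]$. Hence
\begin{equation}
q_{s_n}\cdots q_{s_1}=[t].
\end{equation}
Each relator gives such a chain from $o$ to $o$ with $t=1$. So $s\mapsto q_s$
defines a homomorphism $q:\Gamma\to Q$, and $q(t)=[t]$ for $t\in T$. Thus
$q\pi$ is the identity, which proves the claim.

Let $\tilde Y$ be the complex with one $k$-simplex, $k\le3$, for each ordered
tuple $(\gamma_0,\dots,\gamma_k)$ with $\gamma_i^{-1}\gamma_j\in T$ and
$\bigcap\gamma_iB\neq\emptyset$. Repetitions are allowed. The group $\Gamma$
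acts freely, and $Y=\tilde Y/\Gamma$ is a compact polyhedron with $\pi_1Y=Q$.
After ordering the vertices of $M$, the assignment $v\mapsto\gamma_v$ gives an
equivariant map $\psi:\tilde M\to\tilde Y$. The induced homomorphism
$\Gamma\to Q$ is a right inverse of $\pi$, so by the claim it is an
isomorphism.

Build an equivariant map $\varphi:\tilde Y\to X$ by induction over the
barycentric subdivision, sending the simplex of a flag
$\sigma_0<\cdots<\sigma_k$ into the contractible set
$\bigcap_{\gamma\in\sigma_0}\gamma B$. The closed barycentric star $K_0$ of
the vertex $1$ is mapped into $B$. Both $f$ and $\varphi\psi$ send the simplex
of a flag in $\tilde M$ into $\bigcap_{v\in\sigma_0}\gamma_vB$, so the same
induction shows that they are equivariantly homotopic.

By (W) we can deform $\psi$ equivariantly to a proper surjection with
connected fibres. Then $K=\psi^{-1}(K_0)$ is compact and connected, and its
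translates cover $\tilde M$. It meets $tK$ for every $t\in T$, because $K_0$
meets $tK_0$. Replace $f$ by a smooth approximation of the new $\varphi\psi$,
and let $U$ be a small connected neighbourhood of $K$.\qed

\subsection*{Spreading the volume}

Recutting a fundamental domain removes a piece from one place and restores its
translate in another. The next lemma shows that a fixed finite set of such
moves evens out any distribution of volume. We write $1_P$ for the
characteristic function of $P$.

\claim{Lemma 3}{There is a finite set $S_0\subset\Gamma$, with
$B\cap sB\ne\emptyset$ for $s\in S_0$, which has the following property. Let
$w$ be a bounded, integer valued, Riemann integrable function on $B$ with
$\int_Bw\,\vol>4\,\vol\,B$. Then there are finitely many $s_i\in S_0$ and
arbitrarily small compact convex cells $P_i\subset\Int P_i^+$, with
$P_i^+\subset s_iB$ and $B\cap\Int P_i\ne\emptyset$, such that
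\begin{equation}\label{spread}
w+\sum_i\big(1_{P_i}-1_{s_i^{-1}P_i^+}\big)\ge4
\quad\mbox{almost everywhere on }B .
\end{equation}}

\pf Let $|g|$ be the distance from $1$ in a right invariant Riemannian metric
on $G$, so that $|gg'|\le|g|+|g'|$. Fix a small $r>0$ such that
$go\in\frac12B$ when $|g|\le2r$. Let $S'\subset\Gamma$ be a finite symmetric
set of elements of norm at most $r$, which comes within $\varepsilon_0$ of
every $g$ with $|g|\le r/2$. For small $\varepsilon_0$ we claim:
\begin{itemize}
\item[$(*)$] Every $g$ with $|g|\le r/2$ is a limit of words in $S'$ whose
partial products all have norm at most $r$.
\end{itemize}
This is the Solovay-Kitaev argument [16], with the partial products kept under
control. Since $\mathfrak g$ has a basis of brackets, an element of norm at
most $\varepsilon$ is within $O(\varepsilon^{3/2})$ of a product of six
commutators of elements of norm $O(\varepsilon^{1/2})$. Moving these twelve
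elements by at most $\varepsilon$ changes the product by
$O(\varepsilon^{3/2})$. Suppose each $g$ with $|g|\le r/2$ is within
$\varepsilon_k$ of a word $\sigma$ whose partial products have norm at most
$|g|+a_k$. This holds for $k=0$ with $a_0=\varepsilon_0$. Approximate
$g\sigma^{-1}$ by commutators, replace the twelve elements by their words, and
multiply on the right by $\sigma$. We obtain the same statement with
\begin{equation}
\varepsilon_{k+1}=c\,\varepsilon_k^{3/2},\qquad
a_{k+1}=a_k+c\,\varepsilon_k^{1/2},
\end{equation}
where $c$ depends only on $G$ and its metric. Indeed, each new partial product
consists of $\sigma$, a bounded number of complete words of norm
$O(\varepsilon_k^{1/2})$, and at most one incomplete word. For small
$\varepsilon_0$ we have $\varepsilon_k\to0$ and $a_k\le r/2$, which proves
$(*)$.

On a small neighbourhood $B'$ of $o$ choose $g_x\in G$, smooth in $x$, with
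$g_xo=x$ and $|g_x|\le r/4$. Choose a finite set $S''\subset\Gamma$ such that
the sets $sB'$, $s\in S''$, all meet $B$ and cover $\bar B$. Put
$S_0=S'\cup S''\cup S''^{-1}$.

Let $c_\eta$ be the closed cube of side $\eta$ about $o$. A {\it tile} of size
$\eta$ is a set $sg_xc_\eta$ with $s\in S''$ and $x\in B'$. As $\eta\to0$, a
Jordan measurable subset of $B$ of volume $v$ can be covered by
$(v+o(1))/\vol\,c_\eta$ tiles, and it contains $(v-o(1))/\vol\,c_\eta$
disjoint tiles. To see this, cut it into small portions, each within one
$sB'$. On a portion the tiles are nearly translates of one parallelepiped. We
centre them on a lattice slightly denser, or slightly sparser, than the
lattice of that parallelepiped.

Apply this to the level sets of the positive and negative parts $(w-4)_\pm$.
The positive part has the larger integral. So for $\kappa>1$ close to $1$ and
small $\eta$, there are equally many tiles $E_m\subset B$ of size $\kappa\eta$
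and tiles $E'_m$ of size $\eta$, with interiors meeting $B$, such that
\begin{equation}
\sum1_{E_m}\le(w-4)_+,\qquad\sum1_{E'_m}\ge(w-4)_-\quad\mbox{on }B .
\end{equation}
Take one pair $E=sg_xc_{\kappa\eta}$ and $E'=s'g_yc_\eta$. By $(*)$ there is a
word $\sigma$ so close to $g_yg_x^{-1}$ that $s'\sigma s^{-1}E$ contains $E'$
in its interior. Apply the letters $s_1,\dots,s_n$ of $s'\sigma s^{-1}$ to $E$
one at a time. All images except possibly the last lie in $B$, by the choice
of $r$. Put $P_0=E$ and $P_k^+=s_kP_{k-1}$, and let $P_k$ be $P_k^+$ slightly
shrunk, so slightly that $P_n\supset E'$. Then
\begin{equation}
\sum_{k=1}^n\big(1_{P_k}-1_{s_k^{-1}P_k^+}\big)=1_{P_n}-1_E\ge1_{E'}-1_E .
\end{equation}
Summing over the pairs gives (\ref{spread}).\qed

\subsection*{Removing the folds}

We now adapt the method of Edmonds [7] to a map whose degree varies from point
to point.

\claim{Lemma 4}{Let $f:M_0\to\R^3$ be a smooth map of an oriented
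three-manifold. Let $W_0\subset M_0$ be open, connected and relatively
compact, with $f(W_0)\subset B$. Suppose $f$ is regular outside a compact
subset of $W_0$, and almost every point of $B$ has at least three preimages in
$W_0$, counted with signs. Then $f$ can be changed on a compact set, where its
old and new values lie in $\bar B$, so that in oriented topological
coordinates it is everywhere locally the identity or the map (\ref{model}).}

\pf Cut $\bar B$ into small boxes by generic planes parallel to its faces.
Then $f$ is transverse to all cells of this grid, and the assumed count holds
at the vertices in $B$. A $k$-{\it piece} is a component of the preimage of an
open $k$-cell, with its preimage orientation. Its closure is a manifold with
corners.

Let $Z$ be the union of the closures of the 3-pieces which meet $W_0$, and let
$W=\Int Z$. For a fine grid $Z$ is compact. Indeed, $f$ is regular near the
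boundary of a compact neighbourhood of $\bar W_0$, so the pieces which meet
that boundary are small. The set $W$ is a connected union of finitely many
pieces, contains $W_0$ and is mapped into $B$. Each piece in $Z\setminus W$ is
mapped homeomorphically onto its cell. For every open cell in $B$, its
preimage in $W$ is proper over it and has degree at least three. This is seen
by counting near an adjacent vertex in $B$, since preimages outside $W_0$
count positively.

We make three changes of $f$, compactly supported in $W$ and with values in
$B$, restoring transversality after each. They preserve these degrees. Let
$\Theta_0$ be the set of vertices in $B$, and $\Theta$ the union of the
vertices and edges in $B$.

{\it (a) Every preimage of a vertex can be made positive.} If one is negative,
the same vertex has a positive preimage in $W$. Enclose the two in a ball in
$W$ containing no other point of $f^{-1}\Theta_0$. Its boundary represents
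zero in $H_2(B\setminus\Theta_0)=\pi_2(B\setminus\Theta_0)$. So $f$ can be
redefined in the ball to miss $\Theta_0$.

{\it (b) Every 1-piece can be made an arc.} Take a bouquet of circles in a
small ball of $W\setminus f^{-1}\Theta$. As $B\setminus\Theta_0$ is simply
connected, we can deform $f$ in this ball, avoiding $\Theta_0$, until the
circles map to generators of $\pi_1(B\setminus\Theta)$. Then
\begin{equation}\label{onto}
\pi_1(W\setminus f^{-1}\Theta)\to\pi_1(B\setminus\Theta)\quad\mbox{is onto.}
\end{equation}
Suppose a 1-piece over an edge $J$ is a circle. A circle has degree zero, so
there is another 1-piece over $J$ in $W$. Join the two by an embedded arc
whose interior misses $f^{-1}\Theta$ and the bouquet. By (\ref{onto}) we can
choose the arc so that its image deforms, in the complement of $\Theta$, into
a thin neighbourhood $J\times D^2$ of $J$. Carry out this deformation near the
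arc.

On a thin ball about the arc, the $D^2$ component of $f$ now vanishes on two
oriented segments. Reconnect their four ends in the other way compatible with
the orientations. The new segments are the transverse zero set of a map to
$D^2$ with the old boundary values. To see this, take any complex function
with that oriented zero set, agreeing with the old one near the four ends. On
the boundary sphere the ratio of the two functions maps to $\C\setminus0$, so
it extends over the ball; multiply by the extension and rescale. This removes
one circle. The bouquet is untouched, so (\ref{onto}) persists and we can
repeat.

{\it (c) Over each box, and each face in $B$, we can arrange that $W$ has just
one piece.} This is Stallings' folding argument [17]. Suppose two 2-pieces in
$W$ over the same face bound the same 3-piece. Join them by an arc in that
3-piece and push the image of the arc across the face. This connects the two
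by a tube and affects neither $f^{-1}\Theta$ nor (\ref{onto}). The number of
2-pieces drops, so the process stops.

Now form the connected graph whose vertices and edges are the 3-pieces and
2-pieces in $W$. It maps to the dual graph of the grid, which is homotopy
equivalent to $B\setminus\Theta$. This map is locally injective, and it is
onto on $\pi_1$ by (\ref{onto}). Two vertices with the same image are
therefore joined by a reduced path with null-homotopic image. That image is
also reduced, so the path is trivial. The map of graphs is thus injective,
which proves (c).

Every 2-piece and 3-piece in $W$ now has degree at least three. We redefine
$f$ on the pieces in $W$ in order of dimension. By (a) and (b), each 1-piece
is an oriented arc running from a point over the start of its edge to a point
over the end. Map it homeomorphically onto the edge.

The boundary circles of a 2-piece then cover the boundary of its face with
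positive degrees $d_1,\dots,d_k$, whose sum is at least three. This extends to
a simple branched covering of the face. Take $k$ discs covering the face
simply with degrees $d_i$. Then cross-join pairs of sheets along slits, first
to connect the discs and then to reach the required genus.

The boundary of each 3-piece is now a simple branched covering of the boundary
of its box, of degree at least three. If it is connected, apply (BE). If not,
first extend the covering as a product over a collar. Cross-join sheets of two
different components along a small half-disc whose diameter lies on the inner
sphere. This joins their collars by a one-handle, which we identify with a
neighbourhood of an arc in the 3-piece. Repeat until the inner boundary is
connected, and apply (BE) to what remains. The resulting maps fit together.
Their branch arcs meet the boundaries of the 3-pieces only at branch points
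inside 2-pieces of $W$, where they join in pairs.\qed

\subsection*{Proof of the theorem}

Take $S_0$ from Lemma 3, and then $f$ and $U$ from Lemma 2. All changes of $f$
below are made equivariantly.

{\it Counting sheets.} Triangulate $M$ so finely that each tetrahedron
$\sigma$ has a lift in $U$ and each $U\cap sU$, $s\in S_0$, contains a vertex.
By (H) we may assume that $f$ is regular near the two-skeleton. Inside the
lifted tetrahedra choose closed balls $D_\sigma$, so large that $f$ is regular
outside the translates of their interiors and
$\sum_\sigma\int_{D_\sigma}f^*\vol>V/2$. Put the immersed spheres
$f(\partial D_\sigma)$ in general position. The signed number $w(y)$ of
preimages of $y$ in $\bigcup D_\sigma$ is bounded, and locally constant off
these spheres. By (\ref{small}),
\begin{equation}
\int_Bw\,\vol>V/2>4\,\vol\,B .
\end{equation}
Let $s_i,P_i,P_i^+$ be given by Lemma 3.

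{\it Recutting.} For each $s\in S_0$ choose a small closed ball
$D_s\subset U\cap sU$ on which $f$ is regular. We take these balls to embed in
$M$, disjointly from one another and from the $D_\sigma$, and their translates
to miss $\partial U$. Then $U'=U\setminus\bigcup_s\Gamma D_s$ is connected.

For the indices $i$ with $s_i=s$, choose disjoint cells
$D_i^+\subset\Int D_s$ and cells $D_i\subset\Int D_i^+$. Redefine $f$ inside
$D_s$, with values in the convex set $sB$, so that it is regular near $D_i^+$
and maps $(D_i^+,D_i)$ diffeomorphically onto $(P_i^+,P_i)$. The set
$B\cap sB$ is connected, meets $\Int P_i$ and contains $f(\partial D_s)$, and
$P_i^+$ is small. So we can also prescribe that an arc from $\Int D_i$ to
$\partial D_s$ is mapped into $B$.

Call the following connected sets {\it chambers}:
\begin{equation}
D_\sigma,\qquad
s^{-1}\Big(D_s\setminus\bigcup_{s_i=s}\Int D_i^+\Big),\qquad D_i .
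\end{equation}
Their union $W_1$ is a disjoint union and embeds in $M$. Chambers of the first
two kinds are mapped into $B$, and $f$ is regular outside the translates of
their interiors. The degree of $f$ on $s^{-1}D_s$ depends only on its boundary
values, so it is still non-negative. Hence the signed number of preimages in
$W_1$ is at least the left side of (\ref{spread}). It is therefore at least
four almost everywhere on $B$.

{\it Connecting the chambers.} The interior of each chamber meets $f^{-1}B$ in
a connected set. All these sets lie in the component of $f^{-1}B$ which
contains $U'$. Join them by finitely many arcs in $f^{-1}B$, ending at regular
points, which project to disjoint embedded arcs in general position in $M$. By
(H), a small change of $f$ inside the chambers of the first two kinds makes
$f$ regular near the arcs. This leaves the signed counts unchanged.

The translates of the arcs by elements $\gamma\ne1$ cross $W_1$ in finitely
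many segments. After a small perturbation of the arcs, $f$ is injective on the
union of these segments, and hence on a neighbourhood of it. Take thin closed
tubes $N\subset\Int N^+$ about the arcs, and put
\begin{equation}
W_0=\Int N\ \cup\
\Big((f^{-1}B\cap\Int W_1)\setminus\bigcup_{\gamma\ne1}\gamma N^+\Big).
\end{equation}
Drilling thin tubes does not disconnect a three-manifold, so $W_0$ is
connected. The drilling removes at most one preimage of any point, and $N$
adds only positive preimages. Thus the signed count in $W_0$ is at least three
almost everywhere on $B$. The closure of $W_0$ embeds in $M$, and $f$ is
regular outside the translates of a compact subset of $W_0$.

Apply Lemma 4 in a neighbourhood $M_0$ of $\bar W_0$ which embeds in $M$. As
$\bar B$ is convex, the change is a homotopy. The map $f$ now has the required
local form everywhere, in topological coordinates.

{\it Smoothing.} The branch set is a locally flat link. Near it, $f$ factors
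through the quotient by the involution which exchanges the two sheets. This
quotient is locally homeomorphic to $X$, and so is a smooth manifold. The
image of the link in it is tame, and a compactly supported isotopy makes it
smooth. After this change, $f$ defines a smooth structure on $M$ in which it
is regular off the link and has the form (\ref{model}) along it. Homeomorphisms
of smooth three-manifolds can be approximated by diffeomorphisms [18]. So a
diffeomorphism homotopic to the identity carries the original structure to the
new one. Composing $f$ with its lift gives the required developing map, and
hence the required gauge. The converse was noted in section 2.\qed

\subsection*{Consequences}

Consider first $\lambda=0$ in Lorentzian signature, the main case of [2,3].
Here it is enough to make an assumption about the spin connection.

\claim{Corollary 1}{Let $\omega$ be flat, with holonomy dense in $SO_0(2,1)$.
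A zero mode $e\in H^1_\omega$ is in the broken phase if and only if $V(e)>0$.}

\pf Let $V>0$, and let $\mathfrak h$ be the Lie algebra of the closure of the
holonomy in $ISO_0(2,1)$. Its intersection with the translations is Lorentz
invariant. If this intersection is $\R^3$, the holonomy is dense and the
theorem applies. Otherwise $\mathfrak h$ embeds as an ideal of $so(2,1)$. If
$\mathfrak h\cong so(2,1)$, it fixes a unique point of $X$. So does the
holonomy, and then $V=0$. If $\mathfrak h=0$, the holonomy is discrete. By
Auslander's theorem [19], the closure of its linear part then has solvable
identity component, contrary to hypothesis.\qed

For such $\omega$, and allowing both orientations, the broken phase is
exactly the complement of the cubic cone $V=0$ in the space of zero modes. It
is either empty or of full measure. At the other extreme, $\omega=0$, we
obtain a three-dimensional version of the dense case of Haupt's theorem.

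\claim{Corollary 2}{Let three classes in $H^1(M;\R)$ have positive cup product
and periods dense in $\R^3$. They can be represented by closed forms with
$e^1\wedge e^2\wedge e^3>0$ outside a link.}

\pf Repeat the proof of the theorem with $G=X=\R^3$. Perfectness was used only
for $(*)$. The period group is generated by finitely many arbitrarily short
vectors. By Steinitz's rearrangement lemma, a sum of vectors of length at most
$\varepsilon_0$ can be ordered so that its partial sums stay within
$O(\varepsilon_0)$ of the segment from $0$ to the total. This gives
$(*)$.\qed

For $\lambda\ne0$, the result is most complete when $X=H^3$.

\claim{Corollary 3}{A representation $\Gamma\to SL(2,\C)$ with positive
volume, whose image is not a cocompact lattice, is the holonomy of a
hyperbolic metric on $M$ simply branched along a link.}

\pf A proper closed subgroup of $SL(2,\C)$ is discrete, or preserves a point,
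geodesic or plane of $H^3$, or fixes a point at infinity. If it preserves a
point, geodesic or plane, $f$ can be taken to have its values there. If it
fixes a point at infinity, or is discrete with non-compact quotient, the
volume form has an invariant primitive. In all these cases $V=0$. So the image
is dense and the theorem applies.\qed

Backgrounds satisfying the hypotheses of the theorem exist in all six
geometries. Start from any solution with $V>0$. In five of the geometries a
closed space form will do. For de Sitter space, use the $SL(2,\C)$ connection
of a closed hyperbolic manifold, suitably oriented. In both signatures the
action is a multiple of the imaginary part of the complex Chern-Simons
functional, so $I=-2\lambda V$ shows that $V\ne0$. Now take the connected sum
with several copies of $S^1\times S^2$, and give the new loops holonomies which
generate a dense subgroup. This can be done without changing $V$. Pulling back
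by any map of degree one gives further examples.

\section{Conclusion}

Our aim was to decide when a background field of 2+1 topological gravity is a
space-time. The zero mode criterion of [3] detects whether the dreibein can be
non-zero, but by (\ref{obstr}) it also admits backgrounds which are not
geometric in any gauge. For dense holonomy the exact criterion is positivity
of the single number $V$. The proof makes no expansion in $\lambda$ and no
assumption about the topology of the closed oriented manifold $M$. The branch
link is never empty for these backgrounds, since a complete metric has
discrete holonomy.

The theorem concerns the backgrounds about which the path integral is
expanded, and it does not compute their weights. It gives no bound on the
complexity of the link and no control of the causal structure. Holonomies
which are not dense remain to be classified, beyond the corollaries above and
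the cases covered by [7]. Finally, the proof depends on (W) and on the fact
that arcs neither cross nor separate in three dimensions, so it does not
settle Goldman's conjecture for surfaces.

\vspace*{1cm}
\begin{center}
{\bf References}
\end{center}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item A. Ach\'ucarro, P. Townsend, Phys. Lett. B180 (1986) 89;
E. Witten, Nucl. Phys. B311 (1988/89) 46.
\item E. Witten, Nucl. Phys. B323 (1989) 113.
\item A. Toon, {\it Background fields in 2+1 topological gravity},
hep-th/9309078.
\item G. Horowitz, Class. Quantum Grav. 8 (1991) 587.
\item H.-J. Matschull, Class. Quantum Grav. 16 (1999) 2599, gr-qc/9903040.
\item Y. Carri\`ere, Invent. Math. 95 (1989) 615;
B. Klingler, Math. Ann. 306 (1996) 353.
\item A. Edmonds, Math. Ann. 245 (1979) 273.
\item O. Haupt, Math. Z. 6 (1920) 219;
M. Kapovich, Contemp. Math. 744 (2020) 297.
\item W. Goldman, Proc. Sympos. Pure Math. 74 (2006) 189, Conjecture 3.9.
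\item B. Deroin, N. Tholozan, {\it Holonomies of hyperbolic surfaces with one
branch point}, arXiv:2610.42079.
\item Y. Lin, {\it Goldman's ergodicity conjecture and branched developing
maps}, arXiv:2611.20374.
\item J. Walsh, Trans. Amer. Math. Soc. 209 (1975) 419;
Proc. Amer. Math. Soc. 60 (1976) 286.
\item I. Berstein, A. Edmonds, Trans. Amer. Math. Soc. 247 (1979) 87.
\item Y. Eliashberg, N. Mishachev, {\it Introduction to the $h$-principle},
Amer. Math. Soc. (2002).
\item A. Macbeath, Ann. of Math. 79 (1964) 473.
\item C. Dawson, M. Nielsen, Quantum Inf. Comput. 6 (2006) 81; see also
E. Breuillard, T. Gelander, J. Algebra 261 (2003) 448.
\item J. Stallings, Math. Z. 90 (1965) 1; Invent. Math. 71 (1983) 551.
\item E. Moise, Ann. of Math. 56 (1952) 96;
J. Munkres, Ann. of Math. 72 (1960) 521.
\item M. Raghunathan, {\it Discrete subgroups of Lie groups}, Springer (1972),
Theorem 8.24.
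\end{enumerate}
\end{document}
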